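# Recursive QAOA: Zero Worst-Case Ratio and a Provable Gain from Reinforcement Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recursive QAOA (RQAOA) is a widely used way around the locality of shallow variational circuits. Patel, Jerbi, Bäck and Dunjko observed numerically that depth-1 RQAOA can fall below approximation ratio 0.95 on small Ising instances, and that reinforcement learning does better on them. We prove such a separation, with the largest possible gap and at every depth. For each fixed depth we construct bounded-degree weighted Max-Cut instances on which RQAOA, with angles optimized over $[0,2\pi]$, obtains only an $O(1/\log n)$ fraction of the maximum cut. If all real angles are allowed, the worst-case ratio is still zero at depth 1, even on planar graphs of degree 3, and at most $1/2$ at every fixed depth. We then give a self-imitating variant of RQAOA that reaches ratio $1-o(1)$ on all these families in polynomially many episodes. It is also a polynomial-time approximation scheme on bounded-degree planar graphs and on lattices. The results are analytical and use no complexity assumption.

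## I. Introduction

Variational algorithms offer one route to combinatorial optimization on near-term quantum hardware, and the Quantum Approximate Optimization Algorithm (QAOA) [1] is the most studied of them. At low depth it sees only a small neighbourhood of each edge, which provably limits it [2,3]. Recursive QAOA (RQAOA) [2] instead uses the circuit to pick one strongly correlated edge, contracts that edge, and repeats. It solves rings [2] and complete graphs [4] exactly, and it competes numerically with semidefinite programming [5].

Much less is known about how badly RQAOA can fail. Patel et al. [6] found instances with at most 30 vertices on which depth-1 RQAOA has ratio below 0.95. They showed numerically that a reinforcement learning (RL) variant, RL-RQAOA, improves on those instances. This leaves open how large the gap can be, whether it survives at higher depth, and whether learning can be guaranteed to close it.

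In this work we answer these three questions. We construct the Max-Cut families below, and a learner, SI-RQAOA, that recovers from RQAOA's output on each of them in polynomially many episodes.

| Instances | Depth $l$, angles | RQAOA cut ratio | SI-RQAOA cut ratio |
|---|---|---|---|
| Planar, degree $\le3$ | $l=1$, all reals | $O(1/\log n)$ | $1$ |
| Degree $\le21$ | any fixed $l$, $[0,2\pi]$ | $O(1/\log n)$ | $1-O(1/\log n)$ |
| Books, integer weights | any fixed $l$, all reals | $\frac12+O(1/\log n)$ | $1$ |
| Books, two weights | $l=o(n)$, $[0,2\pi]$ | $\frac12+O(\sqrt{l/n})$ | $1$ |

RQAOA can therefore be far worse than a random cut, and far worse than the QAOA it is built on. The learner's guarantees hold on whole classes of instances, however misleading the correlations are. We also prove a separation of $o(1)$ versus $1-o(1)$ for the unmodified policy of [6].

Sec. II gives the background and Sec. III discusses related work. Sec. IV presents the limitations of RQAOA. Sec. V defines the learner, Sec. VI states its advantage, and Sec. VII concludes. Proofs are in the appendices.

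## II. Background

### A. QAOA for the Ising problem

An instance is a connected graph $(V,E)$ on $n$ vertices with nonzero couplings $J_{uv}$. The goal is to maximize
$$H=\sum_{uv\in E}J_{uv}Z_uZ_v .$$
An assignment $x\in\{\pm1\}^n$ *satisfies* $uv$ if $J_{uv}x_ux_v>0$ and *violates* it otherwise. With $W=\sum|J_{uv}|$, the satisfied weight is $C(x)=(W+H(x))/2$. Weighted Max-Cut is the case $J_{uv}=-w_{uv}<0$, where $C(x)$ is the weight of the cut.

Write $C^*$ and $H^*$ for the maxima. The *cut ratio* is $C(x)/C^*$. The *energy ratio*, used in [6], is $H(x)/H^*$. Since $H^*\le C^*$,
$$H(x)/H^*\le 2\,C(x)/C^*-1. \tag{1}$$

The depth-$l$ QAOA state is obtained from $|+\rangle^{\otimes n}$ by applying $e^{-i\gamma_kH}$ and then $e^{-i\alpha_k\sum_uX_u}$, for $k=1,\dots,l$. As in [6], the angles lie in $[0,2\pi]$ unless stated otherwise. Let $M_{uv}=\langle Z_uZ_v\rangle$.

We use two standard facts. First, $M_{uv}$ depends only on the subgraph within distance $l$ of $\{u,v\}$. Second, changing the rotation angle of one gate by $\delta$ changes $M_{uv}$ by at most $2|\delta|$.

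### B. Correlations at depth 1

Put $y=2\gamma$ and $w=-J$, with $w=0$ on non-edges. Then [2,5,7]
$$M_{uv}=-\tfrac12\sin4\alpha\,\sin(yw_{uv})\,(P_u+P_v)+\sin^2(2\alpha)\,T_{uv}, \tag{2}$$
where $P_u=\prod_k\cos(yw_{uk})$, $P_v=\prod_k\cos(yw_{vk})$, and
$$T_{uv}=\tfrac12\Big[\prod_k\cos y(w_{uk}-w_{vk})-\prod_k\cos y(w_{uk}+w_{vk})\Big].$$
All products run over $k\ne u,v$. The sign of $T_{uv}$ matters below, and Theorem 1 of [6] prints it reversed. It is fixed by the identity $T_{uv}=\mathbb E_z[\sin(y\sum_kw_{uk}z_k)\sin(y\sum_kw_{vk}z_k)]$ for uniformly random signs $z_k$, which is the expectation of $Y_uY_v$ before the mixer.

Call an edge other than $uv$ *private* if it joins $u$ or $v$ to a vertex not adjacent to the other. Let $\Pi$ be the product of $\cos(yw_e)$ over private edges $e$. Then $|T_{uv}|\le|\Pi|$, and $T_{uv}=0$ if $uv$ lies in no triangle. If $u$ and $v$ have exactly one common neighbour $z$, then
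$$T_{uv}=\sin(yw_{uz})\sin(yw_{vz})\,\Pi. \tag{3}$$

### C. Recursive QAOA and RL-RQAOA

RQAOA finds angles that maximize $\langle H\rangle$, selects an edge with the largest $|M_{uv}|$, and imposes $Z_u=\mathrm{sign}(M_{uv})Z_v$. It repeats this on the reduced Hamiltonian until $n_c$ variables remain, and solves these by brute force. Our bounds hold for every tie-breaking rule and every $n_c\le n/2$.

RL-RQAOA [6] treats one run as an episode whose reward is the final energy. It selects $uv$ with probability proportional to $\exp(\beta_{uv}|M_{uv}|)$ and keeps the sign rule above. The angles and the $\beta_{uv}$ are trained by policy gradient.

## III. Related Work

The upper bounds on RQAOA's ratio known to us are numerical or conditional. Besides the examples in [6], Bae et al. [8] report ratios near 0.8 on weighted bipartite graphs, using a coarse angle search. Hardness of approximation [9,10] gives conditional bounds, which cannot go below the Goemans–Williamson constant $0.878$. The bounds in [2,3] concern non-recursive QAOA.

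On the positive side, exactness is proved for rings [2] and complete graphs [4]. Bae et al. [8] prove that a restricted angle domain makes RQAOA exact when all edges can be satisfied at once. Other work adds backtracking [11], learns shot allocation [12], or treats constraints [13]. Classical contraction that follows the sign of the current coupling has cut ratio at least $1/2$ [14].

Our learner combines known ideas. Reinforcing one's best episode is self-imitation [15]. Coarsening consistently with an incumbent solution appears in multilevel refinement [16], and QAOA-guided cluster moves appear in [17]. The survival estimate in Lemma 3 adapts Karger's analysis of random contraction [18]. Classical approximation schemes for planar and lattice Ising models are known [19], including local-search schemes for minor-free Max-Cut [20]. Our contribution on this side is to obtain such guarantees for a learning variant of RQAOA.

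## IV. Limitations of RQAOA

Our constructions hide most of the optimum from the angle optimization. We give about $N/j^2$ edges the weight $j$, for $j=1,\dots,K$. Their total weight is about $N\ln K$. Their QAOA energy, however, behaves like $N\sum_j\sin(j\omega)/j$, which is $O(N)$ for every $\omega$. A much lighter part of the instance can therefore dictate the angles.

**Theorem 1.** *There is an infinite family of planar Max-Cut instances, of maximum degree 3 and with integer weights at most $n^{1/3}$, on which depth-1 RQAOA has cut ratio $O(1/\log n)$.*

The weights are integers, so $[0,2\pi]$ covers all real angles. The instance contains a ladder with heavy rungs and a triangle at one end. The triangle makes the endpoints of the last rung positively correlated, so RQAOA puts them on the same side. This contraction creates a triangle at the next rung. The process continues until every rung is uncut.

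The same mechanism works at any depth, once the remaining edges force the optimal circuit to act like a single layer.

**Theorem 2.** *For every fixed $l\ge1$ there is an infinite family of weighted Max-Cut instances of maximum degree at most 21 on which depth-$l$ RQAOA has cut ratio $O(1/\log n)$.*

Thus the worst-case cut ratio of RQAOA is exactly zero at every depth. By (1), the energy ratio on these families is at most $-1+o(1)$.

Theorem 2 uses non-integer weights and the bounded angle range. The next result covers unrestricted angles, and also depths that grow with $n$. A *book* has two hubs joined by a *spine* edge, and further vertices, called *pages*, each joined to both hubs.

**Theorem 3.** *There are weighted Max-Cut instances on books for which the first contraction of depth-$l$ RQAOA already limits the cut ratio to*

*(a) $\frac12+15\sqrt{l/(n-2)}$, for all $l\ge 1$ and $n\ge3$, using two distinct weights;*

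*(b) $\frac12+O(16^l/\log n)$, for infinitely many $n$, using integer weights and allowing all real angles.*

*Both bounds persist if the angles attain only $2/3$ of the optimal QAOA energy and the correlations are estimated with error less than $1/8$.*

On books, the harmful contraction agrees with the sign of its coupling. So forcing that sign, which guarantees $1/2$ [14], gives worst-case ratio exactly $1/2$ at every fixed depth. The proof also covers the restricted angle domain of [8].

## V. Reinforcement Learning Enhanced RQAOA by Self-Imitation

The agent must be able to overrule both the edge and the sign that QAOA proposes. The constraints imposed so far partition $V$ into *clusters*, one for each remaining variable. An action $(e,b)$ consists of an original edge $e=uv$ between distinct clusters and a sign $b$. It imposes $Z_uZ_v=b$.

Let $M_e\in[-1,1]$ be the value of $\langle Z_uZ_v\rangle$ in a QAOA state of the reduced Hamiltonian. Any depth, any angles and any estimate may be used.

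**Definition 1 (Policy of SI-RQAOA).** *For $\beta\ge0$ and a trainable table $\mu$,*
$$\pi(e,b)\propto\exp(\beta\,b\,M_e+\mu_{e,b}).$$

With $\mu=0$ and $\beta\to\infty$, the policy greedily follows the largest correlation, as RQAOA does. With $\beta=0$, it has the form of the classical policy RL-RONE of [6]. We train $\mu$ on the best solution seen so far.

**Algorithm 1 (SI-RQAOA).** Start from any assignment $x$, for example the output of RQAOA or RL-RQAOA. Repeat the following $\tau$ times and return $x$.

1. While the edges satisfied by $x$ do not connect $V$, flip all spins in one of their components.
2. Set $\mu_{e,b}=\ln(2|E|)$ if $x$ satisfies $e=uv$ and $b=x_ux_v$. Set all other entries to $0$.
3. Sample actions from $\pi$ until $n_c$ clusters remain, and finish by brute force. Call the result $x'$.
4. If $H(x')>H(x)$, replace $x$ by $x'$.

A flip in step 1 only turns violated edges into satisfied ones, and it merges components. So step 1 ends after fewer than $n$ flips and never lowers $H$.

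## VI. Provable Advantage over RQAOA

### A. Guarantees on classes of instances

A *block* is a maximal 2-connected subgraph or a bridge.

**Theorem 4.** *Let $n_c\ge k+1$ and $p=(en)^{-(k+1)e^{2\beta}}$. For any starting assignment and any correlations, the output $x$ of Algorithm 1 satisfies the following.*

*(i) It is at least as good as the starting assignment.*

*(ii) If some optimum violates at most $k$ edges in each block, then*
$$\mathbb E[H^*-H(x)]\le2We^{-p\tau/n}.$$

*(iii) Suppose the maximum degree is $\Delta$, and deleting edges of total absolute weight at most $\varepsilon W$ leaves components with at most $k/\Delta$ vertices. Then*
$$\mathbb E[H^*-H(x)]\le4\varepsilon W+2We^{-p\tau/n}.$$

For fixed $k$ and $\beta$, the factor $n/p$ is polynomial in $n$. With integer weights, (ii) gives an exact optimum with probability $1-\delta$ after $(n/p)\ln(W/\delta)$ episodes. The class solved in [8] is the case $k=0$.

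**Corollary 1.** *Fix $\delta>0$ and $\beta$. On planar graphs of bounded degree, and on subgraphs of a cubic lattice of fixed dimension, SI-RQAOA with a suitable constant $n_c$ reaches expected energy ratio $1-\delta$ in polynomially many episodes, for arbitrary couplings.*

By (1), the same holds for the cut ratio. So on planar graphs of degree 3, depth-1 RQAOA has no positive guarantee, while the learner is an approximation scheme.

### B. Hard instances

**Corollary 2.** *Fix $\beta$ and start SI-RQAOA from the output of RQAOA. On the families of Theorems 1 and 3, with $n_c\ge2$, it finds an optimum with high probability in polynomially many episodes. On the family of Theorem 2, with $n_c\ge43$, it reaches expected cut ratio $1-O(1/\log n)$ in polynomially many episodes.*

The learner may keep the same energy-optimal angles that mislead RQAOA. The original policy of [6] also achieves the full separation if its angles are initialized differently.

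**Proposition 1.** *On the family of Theorem 1, every episode of depth-1 RL-RQAOA with $\alpha=\gamma=1/(4W)$ has cut ratio $1-O(1/\log n)$, for all values of the $\beta_{uv}$.*

## VII. Discussion and Conclusion

We showed that RQAOA has no positive worst-case guarantee for weighted Max-Cut at any fixed depth, and that a simple learning rule provably repairs it on the same instances. The gap observed in [6] can thus be as large as the whole range of the cut ratio.

The results have limits. The hard instances are weighted, classically easy, and very large when the ratio is small. The learner's guarantee does not rely on the circuit, so it implies no quantum advantage, and its polynomial has high degree. We do not analyse the policy-gradient training of [6], and we report no simulations.

Two questions remain open. For $l\ge2$ with unrestricted angles, is the worst-case cut ratio zero? We prove only that it is at most $1/2$. Does a comparable failure occur on unweighted graphs?

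## Appendix A: Harmonic Weights

For integers $K\ge2$ and $N\ge K^3$, let $\Lambda(K,N)$ be the non-decreasing list in which each $j\in\{1,\dots,K\}$ occurs $\lceil N/j^2\rceil$ times.

**Lemma 1.** *The list has between $N$ and $2N$ entries, and each value occurs at least $K$ times. Its entries satisfy*
$$N\ln K\le\sum s\le N(2+\ln K),\qquad\sum s^2\le2NK.$$
*For every initial segment of the list and every real $\omega$,*
$$\Big|\sum s\sin(\omega s)\Big|\le5N. \tag{4}$$

*Proof.* We have $j\lceil N/j^2\rceil=N/j+r_j$ with $0\le r_j<j$, and $\sum r_j\le K^2\le N/2$. The claims before (4) follow by summation.

For (4) we use the classical bound $|\sum_{j\le q}\sin(j\omega)/j|\le1+\pi$. To verify it, assume by symmetry that $0<\omega\le\pi$. The terms with $j\le1/\omega$ contribute at most $1$. By Abel summation, the rest contribute at most $\omega/\sin(\omega/2)\le\pi$.

A segment ending with the last copy of some value therefore has sum at most $(1+\pi)N+N/2<5N$ in modulus. The sum over any other segment is a convex combination of two such sums. ∎

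An *exponential sum* is a finite sum $f(s)=\sum c_\omega e^{i\omega s}$ with real frequencies. We say it has *size* at most $B$ if $\sum|c_\omega|\le B$. If $f$ is odd, then $f(s)=i\sum c_\omega\sin(\omega s)$. So over any initial segment,
$$\Big|\sum s\,f(s)\Big|\le5NB. \tag{5}$$

## Appendix B: Proofs of Theorem 1 and Proposition 1

**Construction.** Let $K_0\ge4$ be a constant fixed below. Take $K\ge K_0$ and $N=K^3$. Let $s_1\le\dots\le s_m$ be the list $\Lambda(K,N)$, with sum $\sigma$.

The ladder has rails $u_0u_1\cdots u_m$ and $v_0v_1\cdots v_m$, whose edges have weight 2. For $1\le i\le m$ it has a rung $u_iv_i$ of weight $s_i$. An apex $z$ is joined to $u_m$ and $v_m$ with weight 2, and to a tail vertex $z'$ with weight 4.

For each entry $s$ of $\Lambda(K_0,N)$, add a triangle $abc$ with $w_{ab}=s$, $w_{ac}=1$ and $w_{bc}=3$. Give each of $a,b,c$ a new neighbour through an edge of weight 1. Join the new neighbours of the vertices $c$ into a path starting at $z'$, again with weight 1. Let $\sigma_0$ be the sum of $\Lambda(K_0,N)$.

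The graph is connected and planar, has maximum degree 3, and has $n=\Theta(N)$ vertices. The edges other than the rungs and the edges $ab$ have total weight at most $25N$.

In *stage $i$*, the rungs $m,\dots,i+1$ have been contracted with sign $+$. The ladder then has the same form with $i$ rungs, and its tail is a longer path of weight-4 edges. We show that in each stage $i\ge1$, RQAOA contracts rung $i$ with sign $+$.

**The optimal angles.** Put $t=\cos^2y$. The first term of (2) gives the remaining rungs the total energy
$$\sin4\alpha\,\cos^2(2y)\sum_{j\le i}s_j\sin(ys_j).$$
By (4), this is at most $5N$ in modulus. The same bound holds for the first terms of the edges $ab$. Among the rungs, only rung $i$ has a triangle term, and it contributes at most $K\le N$.

By (3), $-T_{ab}=-\sin y\,\sin3y\,\cos^2y=t(1-t)(1-4t)$. Hence, for all angles and up to an additive constant,
$$\langle H\rangle=\sigma_0F+R,\qquad F=\sin^2(2\alpha)\,t(1-t)(1-4t),\qquad|R|\le36N.$$
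Energy-optimal angles thus have $F\ge\max F-72/\ln K_0$.

As a function of $(\sin^22\alpha,t)\in[0,1]^2$, $F$ has a unique maximum, at $\sin^22\alpha=1$ and $t=(5-\sqrt{13})/12\approx0.116$. By compactness, we can fix $K_0$ so that all energy-optimal angles satisfy
$$\sin^22\alpha\ge0.9999,\qquad0.10\le t\le0.13.$$

**The selected edge.** At these angles $|\sin4\alpha|\le0.02$, so the first term of (2) is at most $0.02$ in modulus on every edge. Also, $\cos4y=2(2t-1)^2-1$ lies in $[0,0.28]$. Equation (3) gives the following values.

- Rung $i$ has $T=\sin^2(2y)\cos^2(2y)=(1-\cos^24y)/4\ge0.2304$.
- The two apex edges have $|T|\le|\sin2y\cos2y\cos4y|\le0.14$.
- The edges of each triangle $abc$ have $|T|\le t\le0.13$.
- All other edges have $T=0$.

So rung $i$ has $M>0.21$, and every other edge has $|M|\le0.16$. RQAOA contracts rung $i$ with sign $+$.

After $m<n/2$ steps all rungs are uncut, so the output has $C\le\sigma_0+25N=O(N)$. The rungs form a matching, so $C^*\ge\sigma\ge N\ln K$. Since $\ln K=\Theta(\log n)$, Theorem 1 follows. ∎

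**Proof of Proposition 1.** Every reduced instance has integer couplings of total modulus at most $W$. With $y=1/(2W)$, we get $P_u,P_v\ge1-y^2W^2/2=7/8$.

The first term of (2) then has the sign of $J_{uv}$, and its modulus is at least $\frac78\sin(2y)\sin y$. The second term has modulus at most $\sin^2y$, which is smaller. So each contraction follows the sign of the current coupling.

Let $\bar x$ be a proper 2-colouring of the ladder without its apex. We claim that all constraints imposed between ladder vertices agree with $\bar x$. The rest of the graph hangs from the bridge $zz'$ and never changes a coupling between ladder vertices.

Until $z$ is merged with a ladder vertex, each such coupling is a sum of ladder edges, all of which favour $\bar x$. Merging $z$ imposes no new constraint between ladder vertices. Afterwards, the only additional contribution is one apex edge of weight 2. It is parallel to the rung $u_mv_m$, whose weight $K$ is larger. The claim follows by induction.

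The final brute-force step can therefore still cut every rung. The ratio is at least $\sigma/W=1-O(1/\log n)$. ∎

## Appendix C: Proof of Theorem 2

Implied constants may depend on $l$. Put $D=17$, $h^*=l+2$, $\rho=1/(16l)$ and $N=K^3$. A small constant $\lambda>0$ is fixed at the end.

**Towers.** A *tower* is a sequence of *sites* with heights. Its ascending part has $(3D)^{h^*-h}$ sites of height $h$, for $h=1,\dots,h^*$ in this order. Then comes one site of each height $h^*-1,\dots,1$. The single site of height $h^*$ is the *top*.

Assign to each site of height $h\ge2$ exactly $D$ *feeders* among the ascending sites of height $h-1$. Never use the last of those sites, and use no site twice. This is possible because $3Da-1\ge D(a+1)$ for $a\ge1$.

Concatenate identical towers, one for each entry of $\Lambda(K,N)$, in decreasing order of the entries. *Link* consecutive sites, and link each site to its feeders. No pair is linked twice, and linked sites differ in height by at most 1. Each site has at most two links to later sites.

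**The graph.** Site $i$ has vertices $u_i,v_i$ joined by a rung. The rung has weight $s$ at the top of the tower with entry $s$, and weight $1/K$ elsewhere. A link $ij$ gives edges $u_iu_j$ and $v_iv_j$ of weight $\rho$.

An *anchor* is a vertex of a new 4-cycle whose edges have weight $2\rho$. We attach anchors by edges of weight $\rho$ in two ways.

- Each site of height 1 gets $D$ *shared* anchors, each joined to both of its vertices.
- A site with $q<2$ links to later sites gets $2-q$ anchors at $u_i$, and $2-q$ different anchors at $v_i$.

Finally, take a shared anchor of the first site. From the opposite vertex of its 4-cycle, hang a *pilot* path with $L=\lceil N/\lambda^3\rceil$ edges of weight $\lambda$. The maximum degree is at most 21.

In *stage $i$*, the rungs of the sites before $i$ have been contracted with sign $+$. Degrees are then at most 22. Every edge outside the rungs and the pilot has weight $\rho$ or $2\rho$. We show that RQAOA next contracts rung $i$ with sign $+$.

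**Step 1: the energy outside the pilot is $O(N)$ for all angles.** The edges outside the pilot and the top rungs have total weight $O(N)$. At most one tower is partly contracted, and its top contributes at most $K$. The untouched towers correspond to an initial segment of $\Lambda(K,N)$.

Consider the top rung of an untouched tower. Its radius-$l$ neighbourhood contains only sites of height at least 2. It therefore contains no shared anchor and does not meet another tower.

Delete the other rungs in this neighbourhood. This changes the correlation by $O(1/K)$ and makes the top rung a bridge. Call the resulting correlation $f(s)$, where $s$ is the weight of the top rung. The function $f$ is the same for all untouched towers.

Conjugating by $X$ on one side of the bridge shows that $f$ is odd. Now write each of the $2l$ occurrences of the rung gate in $f(s)$ as a combination of its two spectral projectors. This shows that $f$ is an exponential sum of size at most $4^l$. By (5) and Lemma 1, the untouched tops contribute $O(N)+O(N(2+\ln K)/K)=O(N)$. This bound does not depend on $\lambda$.

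**Step 2: the pilot fixes the angles.** Take a pilot edge at distance more than $l$ from the rest of the graph. Expand its correlation in the $O(1)$ phase-gate angles on which it depends, each of which is $O(\lambda)$.

The constant term vanishes. Each first-order term can be computed from (2) with only one gate switched on, and only the edge's own gates contribute. Hence
$$M=-2\lambda Q+O(\lambda^2),\qquad Q=\sum_{k=1}^l\gamma_k\sin4(\alpha_k+\dots+\alpha_l).$$
Together with Step 1, this gives $\langle H\rangle/(2L\lambda^2)=Q+O(\lambda)$, up to an additive constant.

On $[0,2\pi]^{2l}$, the maximum $Q=2\pi l$ is attained exactly when
$$\gamma_1=\dots=\gamma_l=2\pi,\qquad\alpha_1\equiv\dots\equiv\alpha_{l-1}\equiv0,\quad\alpha_l\equiv\frac\pi8\pmod{\frac\pi2}.$$
By compactness, for any $\eta>0$ a small enough $\lambda$ puts all energy-optimal angles within $\eta$ of such a point. The choice of $\lambda$ does not depend on $K$ or on the stage.

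**Step 3: the selected edge.** Modify the circuit by deleting the pilot gates, keeping the rung gates, and setting all other angles to these limiting values. Degrees are bounded, so each correlation changes by $O(\eta+\lambda)$.

A mixer whose angle is a multiple of $\pi/2$ is, up to phase, the identity or the global spin flip. It acts trivially on QAOA states. The modified circuit is therefore a depth-1 circuit with $\alpha=\pi/8$, with $y\rho=\pi/4$, and with arbitrary phases on the rungs. We evaluate it using (2). Pilot edges have correlation zero.

Each site vertex has $D$ edges to feeders or shared anchors, and each has $|\cos(yw)|\le2^{-1/2}$. Each vertex of an anchor cycle has two edges with $\cos(yw)=0$. So the first term of (2) has modulus at most $2^{-(D-1)/2}=1/256$ on every edge.

For the triangle terms there are three cases.

- An edge touching an anchor cycle has a private edge of weight $2\rho$, so $T=0$.
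- Consider an edge of a link between sites $j<j'$. The later links of a feeder of $j$ go only to its successor and to $j$, and both precede $j'$. Shared anchors of $j$ are not adjacent to site $j'$ either. So there are at least $D$ private edges, and $|T|\le2^{-D/2}$.
- Consider the rung of a site $j\ge i$, with $q_j$ private edges at each end. All edges at its ends, other than the rung itself, have weight $\rho$. So $T=2^{-q_j-1}$ if the ends have a common neighbour, and $T=0$ otherwise.

Site $i$ has common neighbours and $q_i=2$. Each site $j>i$ also has an uncontracted predecessor, so $q_j\ge3$. Since $\sin^22\alpha=1/2$, rung $i$ has $M\ge15/256$, while every other edge has $|M|\le9/256$.

Fix $\eta$ and then $\lambda$ so that the modification changes each correlation by less than $1/256$. Then RQAOA contracts rung $i$ with sign $+$.

After fewer than $n/2$ steps all rungs are uncut. The other edges have total weight $O(N)$, whereas the top rungs form a matching of weight at least $N\ln K$. Since $n=\Theta(K^3)$, the theorem follows. ∎

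## Appendix D: Proof of Theorem 3

Let the hubs be $u,u'$, and let the spine have weight $w$. Page $i$ is joined to both hubs with weight $s_i$. Put $\sigma=\sum s_i$ and $S=Z_u+Z_{u'}$. Then
$$H=-wZ_uZ_{u'}-V,\qquad V=S\sum_is_iZ_i.$$

**Lemma 2.** *Suppose $\sum s_i^2\le w^2/40$, and $|\langle V\rangle|\le w/16$ for all allowed angles. Suppose the allowed angles include $\alpha_1=\pi/8$, $\gamma_1=\pi/(4w)$, with all others zero. Then at any angles attaining $2/3$ of the optimal QAOA energy, the spine has $M\le-1/2$ and every other edge has $|M|\le1/4$.*

*Proof.* For real $\theta_i$ and random signs,
$$\prod\cos\theta_i=\mathbb E\cos\Big(\sum\pm\theta_i\Big)\ge1-\tfrac12\sum\theta_i^2.$$
At the stated angles $y=\pi/(2w)$, so (2) gives
$$M_{uu'}=-\prod\cos(ys_i)+\tfrac14\Big(1-\prod\cos(2ys_i)\Big)\le-1+y^2\sum s_i^2\le-\tfrac{15}{16}.$$
The optimal QAOA energy is thus at least $7w/8$. At $2/3$ of it, $-M_{uu'}\ge\frac7{12}-\frac1{16}>\frac12$.

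Exchanging the hubs is a symmetry, so $M_{ui}=M_{u'i}=\langle SZ_i\rangle/2$. This has modulus at most $\langle|S|\rangle/2=(1+M_{uu'})/2\le1/4$. ∎

Under these hypotheses RQAOA separates the hubs, even with estimation errors below $1/8$. Every completion then cuts exactly $\sigma+w$, while $C^*\ge2\sigma$. The cut ratio is at most
$$\frac12+\frac{w}{2\sigma}. \tag{6}$$

**Part (a).** Take $w=1$ and $m=n-2$ pages, each of weight $s=(256\pi lm)^{-1/2}$. Then $ms^2\le1/40$.

Decoupling page $i$ changes the state by at most $2s\sum\gamma_k\le4\pi ls$ in norm, and it makes $\langle SZ_i\rangle$ zero. Hence $|\langle SZ_i\rangle|\le16\pi ls$ and $|\langle V\rangle|\le16\pi lms^2=1/16$. Lemma 2 applies, and (6) equals $\frac12+8\sqrt{\pi l/m}$.

**Part (b).** Take page weights $\Lambda(K,N)$ with $N=K^3$, and $w=16^{l+3}N$. Then $\sum s_i^2\le2NK\le w^2/40$. It remains to bound $\langle V\rangle$ for all real angles.

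Expand the state over histories $a=(a_1,\dots,a_{l+1})$. Here $a_k$ is the basis state of the two hubs during the $k$-th phase layer, and $a_{l+1}$ is their final basis state:
$$|\Psi\rangle=\sum_aA(a)\,|a_{l+1}\rangle\bigotimes_i|\phi_a(s_i)\rangle,\qquad|\phi_a(s)\rangle=\prod_ke^{-i\alpha_kX}e^{i\gamma_ksS(a_k)Z}|+\rangle.$$
A unit vector in $\mathbb C^4$ has $\ell_1$ norm at most 2, so $\sum_a|A(a)|\le2^{l+1}$.

Define $g_{ab}(s)=\langle\phi_b(s)|\phi_a(s)\rangle$ and $z_{ab}(s)=\langle\phi_b(s)|Z|\phi_a(s)\rangle$. Both have modulus at most 1, and
$$\langle V\rangle=\sum_{a,b}c_{ab}\sum_is_i\,z_{ab}(s_i)\prod_{j\ne i}g_{ab}(s_j),\qquad\sum_{a,b}|c_{ab}|\le2\cdot4^{l+1}.$$

Fix $a,b$, drop the subscripts, and put $G=\prod_jg(s_j)$. At least $K-1$ other pages have weight $s_i$. With $t=|g(s_i)|$, this gives
$$\Big|\prod_{j\ne i}g(s_j)-G\,\overline{g(s_i)}\Big|\le t^{K-1}(1-t^2)\le\frac2K.$$
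The inner sum is therefore $G\sum_is_if(s_i)$ with $f=z\bar g$, up to an error of at most $2\sigma/K\le4N$.

Since $\phi_a(-s)=X\phi_a(s)$, the function $g$ is even and $z$ is odd. So $f$ is odd. Expanding over the histories of the page qubit shows that $g$ and $z$ are exponential sums of size at most $2^{l+1}$. So $f$ has size at most $4^{l+1}$. By (5),
$$|\langle V\rangle|\le2\cdot4^{l+1}\,(5\cdot4^{l+1}+4)N\le16^{l+2}N=w/16.$$
Lemma 2 applies, and (6) is at most $\frac12+16^{l+3}/(2\ln K)$. Since $n=\Theta(K^3)$, this proves (b). ∎

## Appendix E: Analysis of SI-RQAOA

**Lemma 3.** *Let $x$ be the assignment after step 1, and let $n_c\ge k+1$. Suppose $\tilde x$ violates at most $k$ of the edges that $x$ satisfies. Then the next episode returns $x'$ with $H(x')\ge H(\tilde x)$ with probability at least $p$.*

*Proof.* Call an action *good* if both assignments satisfy its edge $uv$ and $b=x_ux_v$. The edges satisfied by $x$ connect $V$. So the edges satisfied by both assignments form at most $k+1$ components.

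With $j>n_c$ clusters, at least $j-k-1\ge1$ good actions are therefore available. Each has softmax weight at least $2|E|e^{-\beta}$. Among the other actions, at most $k$ have a nonzero table entry, and each of these has weight at most $2|E|e^\beta$. The remaining actions have total weight at most $2|E|e^\beta$.

Whatever the history, the next action is thus good with probability at least
$$\Big(1+\frac{(k+1)e^{2\beta}}{j-k-1}\Big)^{-1}\ge\exp\Big(-\frac{(k+1)e^{2\beta}}{j-k-1}\Big).$$
Multiply over $j$ and use $\sum_{a\le n}1/a\le1+\ln n$. All actions are good with probability at least $p$. In that case $\tilde x$ obeys every imposed constraint, so brute force returns an assignment at least as good. ∎

**Proof of Theorem 4.** Part (i) holds because no step lowers $H$. For the other parts, let $x$ be the assignment after step 1 and let $x^*$ be an optimum.

For (ii), choose $x^*$ as in the hypothesis. For each block $B$, let $x^B$ have the edge products of $x^*$ on $B$ and those of $x$ elsewhere. This assignment exists because every cycle lies within one block. It violates at most $k$ edges satisfied by $x$, and
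$$\sum_B\big(H(x^B)-H(x)\big)=H^*-H(x).$$

For (iii), let $V_1,V_2,\dots$ be the components left after the deletion. Let $x^i$ equal $x^*$ on $V_i$ and $x$ elsewhere. Its edge products differ from those of $x$ on at most $k$ edges.

Compare $\sum_i(H(x^i)-H(x))$ with $H^*-H(x)$ edge by edge. An edge inside a component contributes equally to both. For an edge between components, the contributions differ by $J_{uv}(x_u^*-x_u)(x_v^*-x_v)$, which has modulus at most $4|J_{uv}|$. Hence
$$\sum_i\big(H(x^i)-H(x)\big)\ge H^*-H(x)-4\varepsilon W.$$

Put $Y=H^*-H(x)-4\varepsilon W$, with $\varepsilon=0$ in (ii). Each sum above has at most $n$ terms. If $Y>0$, Lemma 3 shows that the episode lowers $Y$ by at least $Y/n$ with probability at least $p$.

Since $Y$ never increases, $\mathbb E[Y_{\rm new}\mid x]\le(1-p/n)Y$ holds for either sign of $Y$. Initially $Y\le2W$, and iterating proves both bounds. ∎

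**Proof of Corollary 1.** We use the theorem of Klein, Plotkin and Rao [21]. In a planar graph with nonnegative edge weights, one can delete at most an $\varepsilon$ fraction of the weight so that any two vertices in one component are $O(1/\varepsilon)$ edges apart in the original graph. With degree at most $\Delta$, the components have at most $\Delta^{O(1/\varepsilon)}$ vertices.

On a lattice, a randomly shifted partition into cubes of side $\lceil1/\varepsilon\rceil$ cuts each edge with probability at most $\varepsilon$. In both cases Theorem 4(iii) applies with constant $k$.

Greedy edge colouring gives a matching of absolute weight at least $W/(2\Delta)$. Satisfy it, then flip each matched pair and each unmatched vertex independently at random. All other edges contribute zero on average, so $H^*\ge W/(2\Delta)$.

The expected energy ratio is therefore at least $1-8\Delta\varepsilon-4\Delta e^{-p\tau/n}$. Take $\varepsilon=\delta/(16\Delta)$ and $\tau\ge(n/p)\ln(8\Delta/\delta)$. ∎

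**Proof of Corollary 2.** In Appendix B, an optimum violates one apex edge and a lightest edge of each triangle $abc$. This is at most one edge per block, and the weights are polynomially bounded integers. So Theorem 4(ii) applies with $k=1$.

On a book with $\sigma\ge w$, which holds for large $n$ in the stated regimes, an optimum violates only the spine. By Lemma 3, each episode finds an optimum with probability at least $p$.

In Appendix C, deleting everything except the top rungs removes an $O(1/\log n)$ fraction of the weight. It leaves components with at most two vertices. Theorem 4(iii) applies with $k=42$, and $C^*\ge W/2$ converts its bound into the stated cut ratio. ∎

## References

[1] E. Farhi, J. Goldstone and S. Gutmann, A quantum approximate optimization algorithm, arXiv:1411.4028.

[2] S. Bravyi, A. Kliesch, R. Koenig and E. Tang, Obstacles to variational quantum optimization from symmetry protection, Phys. Rev. Lett. 125, 260505 (2020).

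[3] E. Farhi, D. Gamarnik and S. Gutmann, The quantum approximate optimization algorithm needs to see the whole graph: worst case examples, arXiv:2005.08747.

[4] E. Bae and S. Lee, Recursive QAOA outperforms the original QAOA for the MAX-CUT problem on complete graphs, arXiv:2211.15832.

[5] V. Vijendran et al., Near-optimal parameter tuning of level-1 QAOA for Ising models, arXiv:2501.16419.

[6] Y. J. Patel, S. Jerbi, T. Bäck and V. Dunjko, Reinforcement learning assisted recursive QAOA, EPJ Quantum Technol. 11, 6 (2024), arXiv:2207.06294.

[7] A. Ozaeta, W. van Dam and P. L. McMahon, Expectation values from the single-layer quantum approximate optimization algorithm on Ising problems, Quantum Sci. Technol. 7, 045036 (2022).

[8] E. Bae, H. Kwon, V. Vijendran and S. Lee, Modified recursive QAOA for exact Max-Cut solutions on bipartite graphs: closing the gap beyond QAOA limit, arXiv:2408.13207.

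[9] J. Håstad, Some optimal inapproximability results, J. ACM 48, 798 (2001).

[10] S. Khot, G. Kindler, E. Mossel and R. O'Donnell, Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?, SIAM J. Comput. 37, 319 (2007). See also OpenAI, A direct proof of optimal Max-Cut hardness, preprint (2026).

[11] J. R. Finžgar et al., Quantum-informed recursive optimization algorithms, PRX Quantum 5, 020327 (2024).

[12] E. Lee and S. Kim, Adaptive shot allocation for recursive QAOA via reinforcement learning, arXiv:2605.26544.

[13] L. Binkowski and S. Flannigan, Recursive quantum alternating operator ansatz, arXiv:2611.17537.

[14] J. Wang, C. Wu and F. Zuo, More on greedy construction heuristics for the MAX-CUT problem, arXiv:2312.10895.

[15] J. Oh, Y. Guo, S. Singh and H. Lee, Self-imitation learning, Proc. ICML (2018).

[16] C. Walshaw, Multilevel refinement for combinatorial optimisation problems, Ann. Oper. Res. 131, 325 (2004).

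[17] P. J. Eder and S. Braun, Revisiting the quantum-guided cluster algorithm: improvements and numerical experiments, arXiv:2606.01826.

[18] D. R. Karger and C. Stein, A new approach to the minimum cut problem, J. ACM 43, 601 (1996).

[19] N. Bansal, S. Bravyi and B. M. Terhal, Classical approximation schemes for the ground-state energy of quantum and classical Ising spin Hamiltonians on planar graphs, Quantum Inf. Comput. 9, 701 (2009).

[20] S. Cabello and D. Gajser, Simple PTAS's for families of graphs excluding a minor, Discrete Appl. Math. 189, 41 (2015).

[21] P. Klein, S. A. Plotkin and S. Rao, Excluded minors, network decomposition, and multicommodity flow, Proc. STOC (1993).
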